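\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Blind Demixing from Deterministic Measurements at Near-Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known near-optimal guarantees for blind demixing and deconvolution rest on randomness in the encoding matrices. We show that typical signals can be recovered without it. We consider a fixed linear map, with no prescribed structure, acting on $r$ matrices of size $K\times N$ and rank $\rho$. The matrices have random singular vectors and arbitrary singular values. Under explicit regularity conditions, which allow $r\rho(K+N)$ measurements up to three logarithmic factors, recovery is governed by a spectral gap of the map. If there is a gap, nuclear norm minimization succeeds. If there is none, no method is stable. As applications we obtain blind demixing at near-optimal rate for uncoded transmission and for time-varying channels.
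\end{abstract}

\section{Introduction}
Convex programs can recover a low-rank matrix from a number of linear measurements close to its number of degrees of freedom \cite{CR,Gross}. This applies in particular to bilinear inverse problems, because a bilinear function of two vectors is a linear function of their outer product. Most of the theory concerns measurements drawn from a specific random model, and each model has its own proof. A practitioner, however, is given one measurement map, fixed by physics or by a communication standard, and would like to know whether the convex program works for that map. We answer this question for typical signals and a broad class of maps.

\subsection{Blind Demixing and Deconvolution}
Suppose that $r$ devices transmit at the same time. Device $i$ encodes a message $x_i\in\C^N$ by a known matrix $C_i\in\C^{L\times N}$, and the codeword passes through an unknown channel $h_i\in\C^K$. The receiver obtains
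\begin{equation}\label{eq:conv}
y=\sum_{i=1}^r h_i\ast (C_i\overline{x}_i)+e=\A(h_1x_1^*,\dots,h_rx_r^*)+e,\qquad \|e\|\le\tau,
\end{equation}
where $\ast$ is circular convolution and $\A$ is linear. The standard convex decoder is
\begin{equation}\label{eq:sdp}
\min\ \sum_{i=1}^r\|X_i\|_*\quad\text{subject to}\quad \|\A(X_1,\dots,X_r)-y\|\le\tau .
\end{equation}
For Gaussian $C_i$ and incoherent channels, it was analyzed by Ahmed, Recht and Romberg \cite{ARR} when $r=1$, and by Ling and Strohmer \cite{LS17} with $L$ quadratic in $r$. Jung, Krahmer and St\"oger \cite{JKS} proved that $L\gtrsim r(K+N)$ suffices up to logarithmic factors. Related work treats nonconvex algorithms \cite{LLSW,LS19,DS,PE} and the amplification of noise \cite{KS}. Hameed and Ahmed \cite{HA} allow deterministic subspaces, but modulate each codeword by independent random signs. All of these results use a random encoder and a time-invariant channel.

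\subsection{Deterministic Measurements and Typical Signals}
In a communication system it is natural to put the randomness elsewhere: the code is fixed, while messages and fading coefficients change from frame to frame. For sparse vectors, this change of viewpoint leads to guarantees under checkable conditions on a fixed matrix \cite{Tropp08,CP}. For low-rank matrices, the closest results we know concern matrix completion. Bhojanapalli and Jain \cite{BJ} and Burnwal and Vidyasagar \cite{BV} sample along a Ramanujan-type graph, with degree quadratic or cubic in the rank and under strengthened incoherence assumptions; see also \cite{LMSH}. The experiments in \cite{BJ} suggest that the spectral gap of the graph is what governs recovery.

We prove a principle of this kind for general linear maps, any number of users and any rank. The graph is replaced by a family of linear maps built from $\A$. Their spectral gap is a multi-user version of the one used for quantum expanders \cite{Hastings} and operator scaling \cite{KLR}. For regular maps, a gap is sufficient for the success of \eqref{eq:sdp} (Theorem~\ref{thm:main}) and necessary for the stability of any decoder (Theorem~\ref{thm:converse}).

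To illustrate the result, suppose that the devices do not encode at all. Device $i$ sends its $N$ symbols in a fixed set $\mathcal S_i\subset\mathbb Z_L$ of $N$ time slots, so that $C_i$ consists of columns of the identity matrix.

\begin{theorem}\label{thm:uncoded}
There are absolute constants $c,C>0$ with the following property. Let $\omega\ge1$ and $n=r(K+N)$. Assume that any $K$ cyclically consecutive slots carry at most $\Lambda$ symbols in total, where
\[
\Lambda\le \frac{c\min\{K,N\}}{(\omega\log n)^{3}},
\]
and that $|(\mathcal S_i+d)\cap\mathcal S_k|\le N/2$ whenever $|d|<K$ and $(i,d)\ne(k,0)$. Let the $h_i$ and $x_i$ be arbitrary positive multiples of independent standard complex Gaussian vectors. Then, with probability at least $1-n^{-\omega}$, every minimizer of \eqref{eq:sdp} satisfies
\[
\sum_{i=1}^r\|\hat X_i-h_ix_i^*\|_F^2\le Cr\Lambda\tau^2 .
\]
Explicit sets with these properties exist whenever $\min\{K,N\}\ge C(\omega\log n)^3$ and $L\ge Cr(K+N)(\omega\log n)^3$.
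\end{theorem}

Our proof does not use the convolution structure. In Corollary~\ref{cor:ltv} we take advantage of this to treat time-varying channels.

\section{General Framework and Main Result}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a linear map between Euclidean spaces. Spaces of matrices carry the inner product $\ip{X,Y}_F=\Tr(XY^*)$ and its norm $\|\cdot\|_F$. The nuclear norm is $\|\cdot\|_*$. Tuples of matrices are multiplied componentwise, and their inner products and nuclear norms are sums over the components. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, whose value may change between occurrences. Logarithms are natural.

A \emph{flattening} of a tensor or multilinear form is the matrix obtained by dividing its indices into row and column indices. For example, $\|T\|_{ab|cd}$ is the operator norm of the matrix with rows $(a,b)$ and columns $(c,d)$. The Euclidean norm of all entries is $\|T\|_F$.

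\subsection{The General Model}
Let $K,N\ge2$, fix matrices $A_{i,\ell}\in\C^{K\times N}$, and define $\A:(\C^{K\times N})^r\to\C^L$ by
\[
\A(X)[\ell]=\sum_{i=1}^r\ip{X_i,A_{i,\ell}}_F .
\]
Fix a rank $\rho\le\min\{K,N\}$ and put
\[
m=\min\{K,N\},\qquad n=r\rho(K+N).
\]
We observe $y=\A(X^0)+e$ with $\|e\|\le\tau$, where $X^0_i=U_i\Sigma_iV_i^*$. The matrices $U_i\in\C^{K\times\rho}$ and $V_i\in\C^{N\times\rho}$ are independent and uniformly distributed among matrices with orthonormal columns. The $\Sigma_i$ are arbitrary positive semidefinite matrices. This is the random orthogonal model of \cite{CR}; for $\rho=1$ it describes Gaussian channels and messages with arbitrary powers. With $U=(U_i)_i$ and $V=(V_i)_i$, the tangent space is
\[
\T=\{\delta_1V^*+U\delta_2^*:\ \delta_1\in(\C^{K\times\rho})^r,\ \delta_2\in(\C^{N\times\rho})^r\}.
\]
We write $\mathcal P_\T$ for the orthogonal projection onto $\T$.

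\subsection{Regularity and the Spectral Gap}
For each pair of users $i,k$ define
\[
\Phi_{ik}(Q)=\sum_{\ell}A_{i,\ell}\,Q\,A_{k,\ell}^*\quad(Q\in\C^{N\times N}),\qquad
\Psi_{ik}(P)=\sum_{\ell}A_{i,\ell}\,P\,\overline{A_{k,\ell}}\quad(P\in\C^{N\times K}).
\]
Both maps are rearrangements of the entries of the $(i,k)$ block of $\A^*\A$.

\begin{definition}
The map $\A$ is \emph{$\eta$-regular} if, for all $i,k$,
\begin{gather}
\Big\|\frac1N\sum_\ell A_{i,\ell}A_{i,\ell}^*-\Id\Big\|\le\eta,\qquad
\Big\|\frac1K\sum_\ell A_{i,\ell}^*A_{i,\ell}-\Id\Big\|\le\eta,\label{eq:R1}\\
\rho\|\A\|^2\le\eta^3m,\qquad \|\Psi_{ik}\|\le\eta m.\label{eq:R2}
\end{gather}
\end{definition}

Condition \eqref{eq:R1} says that all directions are measured with about the same total energy. The first part of \eqref{eq:R2} sets the sampling rate. If the rows of $\A$ are orthogonal and of equal norm, then $\|\A\|^2\approx rKN/L$, and the condition amounts to $L\gtrsim\eta^{-3}r\rho(K+N)$. As for the second part, the bound $\|\Psi_{ik}\|\le(1+\eta)m$ already follows from \eqref{eq:R1} and the Cauchy--Schwarz inequality. Some improvement on it is needed: if $K=N$ and all $A_{i,\ell}$ are symmetric, then $X_i$ and $X_i^T$ cannot be told apart.

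\begin{definition}
Let $\Phi^\circ_{ik}=\Phi_{ik}$ for $i\ne k$. Let $\Phi_{ii}^\circ$ be the restriction of $\Phi_{ii}$ to trace-free matrices, followed by the orthogonal projection onto trace-free matrices. The \emph{spectral gap} of $\A$ is
\[
\gap(\A)=1-\max_{i,k}\frac{\|\Phi^\circ_{ik}\|}{\sqrt{KN}} .
\]
\end{definition}

The gap involves at most two users at a time. All quantities in the two definitions are norms of explicit matrices, so they can be computed in polynomial time.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $\omega\ge1$ and $0<\gamma\le1$. Assume that $\gap(\A)\ge\gamma$ and that $\A$ is $\eta$-regular with
\[
\eta\le\frac{c_0\gamma^4}{\omega\log n}.
\]
Then the following holds with probability at least $1-n^{-\omega}$ over $(U,V)$, simultaneously for all $\Sigma_i$, $\tau$ and $e$. Every minimizer $\hat X$ of \eqref{eq:sdp} satisfies
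\begin{equation}\label{eq:error}
\|\hat X-X^0\|_F\lesssim\gamma^{-3/2}\sqrt{r\rho}\,\|\A\|\,\tau .
\end{equation}
In particular, $X^0$ is the unique minimizer if $\tau=0$.
\end{theorem}

For a constant gap and $\|\A\|^2\lesssim rKN/L$, the requirement on $L$ is
\[
L\gtrsim r\rho(K+N)(\omega\log n)^3 .
\]
Up to the logarithms, this is the number of unknowns. For $\rho=1$, the bound \eqref{eq:error} then has the same dimensional factor as the bound in \cite{JKS}, without its logarithm.

For the converse, call $\A$ \emph{$s$-stable} if, with probability at least $0.9$,
\[
\|\A(Z)\|\ge s\|Z\|_F\quad\text{for all }Z\in\T .
\]
This inequality must hold if some decoder, efficient or not, has error at most $\tau/s$ on all tuples of rank $\rho$ near $UV^*$. To see this, apply the decoder to the midpoint of the measurements of two nearby tuples.

\begin{theorem}\label{thm:converse}
If $\A$ satisfies \eqref{eq:R1} and is $s$-stable, then $\gap(\A)\ge s^2/10-\eta$.
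\end{theorem}

The proof is in Appendix~\ref{app:converse}. Together, the two theorems show that among regular maps the convex program succeeds whenever stable recovery is possible at all.

\begin{corollary}
Let $0<s\le1$ and $\gamma=s^2/20$. If $\A$ is $s$-stable and $\eta$-regular with $\eta\le c_0\gamma^4/(\omega\log n)$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

Theorem~\ref{thm:main} also reduces the analysis of a random measurement model to a few norm bounds. The following example is proved in Appendix~\ref{app:ltv}.

\begin{corollary}\label{cor:ltv}
For each $i$, let $H_{i,1},\dots,H_{i,K}\in\C^{L\times L}$ be unitary and orthogonal with respect to $\ip{\cdot,\cdot}_F$. Let the $C_i$ have independent $\mathcal{CN}(0,1/L)$ entries, let $\rho=1$, and define $\A$ by
\[
\A(h_1x_1^*,\dots,h_rx_r^*)=\sum_{i=1}^r\sum_{a=1}^Kh_i[a]\,H_{i,a}C_i\overline x_i .
\]
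Assume $m\ge C(\omega\log L)^4$ and $L\ge Cr(K+N)(\omega\log L)^4$. Then, with probability at least $1-L^{-\omega}$, the hypotheses of Theorem~\ref{thm:main} hold with $\gamma=1/2$.
\end{corollary}

Distinct time-frequency shifts are unitary and orthogonal. The corollary therefore covers doubly dispersive channels with arbitrary known delay--Doppler supports.

\section{Preliminaries}
For a random element $Z$ of a normed space, we write $\|Z\|_{L^p}=(\E\|Z\|^p)^{1/p}$. Random matrices carry the operator norm. The letters $\zeta,\zeta'$ denote independent real standard Gaussian arrays.

\subsection{Gaussian Matrix Series and Chaos}
For real or complex $d\times d'$ matrices $X_j$ and $p\ge\max\{2,\log(d+d')\}$, the noncommutative Khintchine inequality states that
\begin{equation}\label{eq:nck}
\Big\|\sum_j\zeta_jX_j\Big\|_{L^p}\lesssim\sqrt p\,\max\Big\{\Big\|\sum_jX_jX_j^*\Big\|,\Big\|\sum_jX_j^*X_j\Big\|\Big\}^{1/2}.
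\end{equation}
It follows by integrating the tail bound in \cite[Theorem 4.1.1]{Tropp15}. For a bilinear map $F$ with values in a normed space, put
\[
N_1(F)=\Big\|\sum_{j,j'}\zeta_{jj'}F(e_j,e_{j'})\Big\|_{L^p},\qquad N_2(F)=\|F(\zeta,\zeta')\|_{L^p},
\]
where $e_j,e_{j'}$ run through orthonormal bases. If the target is Euclidean and $p=2$, both quantities equal $\|F\|_F$.

Suppose that $F(x,y)$ is a matrix with row index $q$ and column index $q'$, and that $p\ge2$ is at least the logarithm of twice the product of all four dimensions. Applying \eqref{eq:nck} once, respectively twice, gives
\begin{equation}\label{eq:chaos}
\begin{aligned}
N_1(F)&\lesssim\sqrt p\,\max\{\|F\|_{q|q'xy},\|F\|_{q'|qxy}\},\\
N_2(F)&\lesssim p\,\max\{\|F\|_{q|q'xy},\|F\|_{q'|qxy},\|F\|_{qx|q'y},\|F\|_{qy|q'x}\}.
\end{aligned}
\end{equation}
The second bound is the iterated Khintchine inequality; see \cite{HP,BLNH}.

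\subsection{Lipschitz Functions of Gaussian Vectors}
Let $f$ be a locally Lipschitz map from $\R^d$ to a finite-dimensional normed space, with $f(\zeta)$ integrable. Pisier's inequality \cite[Theorem 2.2]{Pisier} states that, for $p\ge1$,
\begin{equation}\label{eq:pisier}
\|f(\zeta)-\E f(\zeta)\|_{L^p}\le\tfrac\pi2\|Df(\zeta)\zeta'\|_{L^p}.
\end{equation}
If $\|B\|\le1$, then $B\zeta'$ becomes a standard Gaussian vector after adding an independent centered Gaussian vector. By Jensen's inequality, replacing $B\zeta'$ by a standard Gaussian vector cannot decrease the moments of any seminorm. We call this \emph{contraction}. With \eqref{eq:pisier} it gives
\begin{equation}\label{eq:dom}
\|F(f(\zeta))\|_{L^p}\le\tfrac\pi2\|F(\zeta')\|_{L^p}
\end{equation}
for every linear $F$ and every odd $1$-Lipschitz map $f$ between Euclidean spaces.

We also use the Gaussian Poincar\'e inequality $\operatorname{Var}f(\zeta)\le\E\|\nabla f(\zeta)\|^2$ and Kirszbraun's theorem \cite{Kirszbraun}. The latter extends a Lipschitz map between Euclidean spaces from any subset to the whole space, with the same constant.

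Regard $E_1=(\C^{K\times\rho})^r$ and $E_2=(\C^{N\times\rho})^r$ as \emph{real} Euclidean spaces, with $\ip{\cdot,\cdot}=\mathrm{Re}\ip{\cdot,\cdot}_F$. Their elements are treated as vectors, and ${}^T$ denotes the real adjoint. Put
\[
\sigma_1^2=\frac1{2K},\qquad\sigma_2^2=\frac1{2N},
\]
and let $g=(g_1,g_2)$ with independent $g_s\sim\mathcal N(0,\sigma_s^2\Id)$ in $E_s$.

\begin{definition}
A map $u=(u_1,u_2):E_1\times E_2\to E_1\times E_2$ is \emph{$\kappa$-admissible} if it is $\kappa$-Lipschitz and each $u_s$ is odd in $g_s$ and even in the other variable. We identify $u$ with the random vector $u(g)$. For any random vector $w$ in $E_s$ we put $[w]=\sigma_s^{-1}\|\E ww^T\|^{1/2}$.
\end{definition}

Let $\E_s$ denote expectation over $g_s$ alone. For $\kappa$-admissible $u$, Poincar\'e's inequality in $g_s$ gives $\|\E_su_su_s^T\|\le\kappa^2\sigma_s^2$. In particular, $[u_s]\le\kappa$.

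\begin{lemma}\label{lem:dec}
Let $u,w$ be $1$-admissible, and let $F$ be bilinear on the relevant spaces. Then
\begin{align}
\|F(u_1,w_2)\|_{L^p}&\lesssim\sigma_1\sigma_2N_2(F),\label{eq:mixed}\\
\|F(u_s,w_s)-\E F(u_s,w_s)\|_{L^p}&\lesssim\sigma_s^2N_2(F)+\sigma_1\sigma_2N_1(F).\label{eq:pure}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:mixed}, assume by symmetry that $\sigma_1\le\sigma_2$. The variable $F(u_1,w_2)$ is odd in $g_1$. By \eqref{eq:pisier} in $g_1$ and contraction, its $L^p$ norm is at most a constant times
\[
\sigma_1\big(\|F(\zeta,w_2)\|_{L^p}+\|F(u_1,\zeta')\|_{L^p}\big).
\]
Apply \eqref{eq:dom} in $g_2$ to the first term and in $g_1$ to the second. The result is $\lesssim\sigma_1(\sigma_2+\sigma_1)N_2(F)$.

The same argument, carried out entirely in $g_s$, bounds the $L^p$ norm of $F(u_s,w_s)-\E_sF(u_s,w_s)$ by $C\sigma_s^2N_2(F)$. It remains to treat
\[
\E_sF(u_s,w_s)=\sum_{j,j'}B_{jj'}F(e_j,e_{j'}),\qquad B=\E_su_sw_s^T .
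\]
Any random vectors $a,b$ satisfy $\|\E ab^T\|_F\le\|a\|_{L^2}\|\E bb^T\|^{1/2}$. Hence $B$, as a function of $g_{3-s}$, is $2\sigma_s$-Lipschitz in the Frobenius norm. By \eqref{eq:pisier} and contraction, the fluctuation of $\E_sF(u_s,w_s)$ has $L^p$ norm $\lesssim\sigma_1\sigma_2N_1(F)$.
\end{proof}

\section{Outline of the Proof}
As in \cite{ARR,LS17,JKS}, we bound $\A$ from below on $\T$ and construct a dual certificate. Those papers use the golfing scheme \cite{Gross}, which needs independent batches of measurements. We have none, and we work instead with the least-squares certificate of \cite{CR}.

In Section~\ref{sec:iso} we split $\A^*\A$ into a structured part and a remainder that is small on typical inputs. The structured part need not be small, but the gap controls it. This splitting is in the spirit of \cite{FK}, and the bounds on its flattenings resemble those behind intrinsic freeness \cite{BBH}.

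The certificate is $\A^*\A(UV^*)$ plus a correction, described by a vector $v$ that depends on the signal in a complicated way. In Section~\ref{sec:cert} we control $v$ by two implications. If $v$ is small in a suitable norm, then it is a Lipschitz function of the signal. If it is a Lipschitz function of the signal, then Lemma~\ref{lem:dec} applies and shows that $v$ is smaller still. Alternating the two implications turns a trivial bound into the one we need.

\section{Proof of the Main Theorem}
We may assume that $\eta=c_0\gamma^4/(\omega\log n)$, and we put
\[
\beta=\eta\,\omega\log n=c_0\gamma^4 .
\]
No implied constant depends on $c_0$, which is taken sufficiently small. Taking traces in \eqref{eq:R1} gives $\|\A\|^2\ge1/2$. Hence, by \eqref{eq:R2},
\begin{equation}\label{eq:sizes}
\rho\le2\eta^3m,\qquad n\ge2m\ge\eta^{-3}\ge\gamma^{-1}.
\end{equation}
In particular, $n$ is large when $c_0$ is small.

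\subsection{Sufficient Conditions for Recovery}
The following argument is standard; compare \cite[Section 5.1]{JKS}.

\begin{lemma}\label{lem:suff}
Suppose that $\|\A(Z)\|^2\ge\frac\gamma2\|Z\|_F^2$ on $\T$. Suppose also that $Y=\A^*z$ satisfies
\[
\mathcal P_\T Y=UV^*,\qquad\max_i\|(\mathcal P_{\T^\perp}Y)_i\|\le1-\gamma/2,\qquad\|z\|\lesssim\sqrt{r\rho}.
\]
Then \eqref{eq:error} holds for all $\Sigma_i$, $\tau$ and $e$.
\end{lemma}
\begin{proof}
Put $Z=\hat X-X^0$ and $Z^\perp=\mathcal P_{\T^\perp}Z$. Then $\|\A(Z)\|\le2\tau$. Since $\ip{UV^*,X^0}_F=\|X^0\|_*$, duality of the nuclear and operator norms gives
\[
0\ge\|\hat X\|_*-\|X^0\|_*\ge\mathrm{Re}\ip{UV^*,Z}_F+\|Z^\perp\|_*\ge-2\tau\|z\|+\tfrac\gamma2\|Z^\perp\|_* .
\]
Thus $\|Z^\perp\|_F\le4\tau\|z\|/\gamma$. Moreover, $\|\mathcal P_\T Z\|_F\le\sqrt{2/\gamma}\,(2\tau+\|\A\|\|Z^\perp\|_F)$.
\end{proof}

\subsection{Local Isometry Property}\label{sec:iso}
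\subsubsection{A Decomposition of the Measurement Map}
For $z\in\C^L=\R^{2L}$, define $A(z):E_2\to E_1$ by $A(z)w=(\A^*z)w$. Then $\ip{u,A(z)w}=\ip{\A(uw^*),z}$. Let $A_j=A(e_j)$, where $e_1,\dots,e_{2L}$ is the standard real basis. For $a,c\in E_1$ and $b,d\in E_2$ put
\[
T(a,b,c,d)=\ip{\A(ab^*),\A(cd^*)}=\sum_j(a^TA_jb)(c^TA_jd).
\]
Equip the space $\mathcal L_s$ of real-linear operators on $E_s$ with the inner product $\ip{P,P'}_s=\sigma_s^2\Tr(P^TP')$ and its norm $|\cdot|_s$. The maps
\[
\Phi_1(Q)=\sigma_2^2\sum_jA_jQA_j^T\in\mathcal L_1,\qquad\Phi_2(P)=\sigma_1^2\sum_jA_j^TPA_j\in\mathcal L_2
\]
are adjoint to each other. By \eqref{eq:R1}, $\|\Phi_s(\Id)-\Id\|\le\eta$. By Cauchy--Schwarz, it follows that $\|\Phi_s(Q)\|\le(1+\eta)\|Q\|$.

Let $\mathcal K_s\subset\mathcal L_s$ consist of the right multiplications $u\mapsto u\alpha$ with $\alpha\in(\C^{\rho\times\rho})^r$. Such an operator has $|\cdot|_s$-norm $\|\alpha\|_F$. We identify $\mathcal K_1$ with $\mathcal K_2$ through $\alpha$; these operators then commute with every $A_j$. Let $\Pi_s$ be the orthogonal projection onto $\mathcal K_s$. By Schur's lemma, $\Pi_s$ is the average of the conjugations by left multiplication with $r$-tuples of unitary matrices. It therefore does not increase operator norms. Define
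\[
\Phi_1^\circ=\Pi_1^\perp\Phi_1\Pi_2^\perp,\qquad\tilde\Phi_1=\Pi_2+\Phi_1^\circ,
\]
and let $\Phi_2^\circ,\tilde\Phi_2$ be their adjoints.

\begin{lemma}\label{lem:real}
For $s=1,2$ and $Q\in\mathcal L_{3-s}$,
\[
|\Phi_s^\circ Q|_s\le(1-\gamma)|Q|_{3-s},\quad|(\Phi_s-\tilde\Phi_s)Q|_s\le3\eta|Q|_{3-s},\quad\|(\Phi_s-\tilde\Phi_s)Q\|\le3\eta\|Q\| .
\]
Furthermore,
\begin{equation}\label{eq:flat}
\begin{gathered}
\|T\|_{ab|cd},\ \|T\|_{ad|bc}\lesssim\eta m,\\
\|T\|_{a|bcd}^2=\|T\|_{c|abd}^2\lesssim\eta^3mN,\qquad\|T\|_{b|acd}^2=\|T\|_{d|abc}^2\lesssim\eta^3mK .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
A real-linear operator between our spaces splits orthogonally into blocks, indexed by a pair of users and a pair of columns. Each block is the orthogonal sum of a complex-linear and a conjugate-linear map. The $A_j$ come in pairs, corresponding to $A_{i,\ell}$ and $\sqrt{-1}A_{i,\ell}$.

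Summing over each pair shows that $Q\mapsto\sum_jA_jQA_j^T$ annihilates the conjugate-linear parts and acts as $2\Phi_{ik}$ on the linear parts. The space $\mathcal K_s$ consists of the linear parts with $i=k$ that are multiples of the identity. This proves the first bound. Likewise, $P\mapsto\sum_jA_jPA_j$ annihilates the linear parts and acts as $2\Psi_{ik}$ on the conjugate-linear parts. Hence $\|T\|_{ad|bc}=2\max_{i,k}\|\Psi_{ik}\|$.

Because $\mathcal K_s$ commutes with the $A_j$,
\[
\Phi_1\Pi_2Q=\Phi_1(\Id)\,\Pi_2Q,\qquad\Pi_1\Phi_1Q=\Pi_2(\Phi_2(\Id)Q).
\]
The next two bounds follow from $\Phi_1-\tilde\Phi_1=(\Phi_1\Pi_2-\Pi_2)+(\Pi_1\Phi_1-\Pi_2)\Pi_2^\perp$ and its analogue for $s=2$.

Finally, $\|T\|_{ab|cd}=\max_{\|z\|=1}\|A(z)\|_F^2=2\rho\|\A\|^2\le2\eta^3m$. For a unit vector $a$, this gives
\[
\|T(a,\cdot,\cdot,\cdot)\|_F^2\le2\eta^3m\sum_j\|A_j^Ta\|^2\lesssim\eta^3mN .
\]
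The remaining bounds follow by symmetry.
\end{proof}

Take a singular value decomposition
\[
\tilde\Phi_1=\sum_q\lambda_qP_q\ip{Q_q,\cdot}_2
\]
by decomposing $\Pi_2$ and $\Phi_1^\circ$ separately. For $q$ in some set $\I_0$, we have $\lambda_q=1$ and the $P_q$ form an orthonormal basis of $\mathcal K_1$. All other $\lambda_q$ are at most $1-\gamma$. Both $\Pi_2$ and $\Phi_1^\circ$ commute with transposition, so we may assume $P_q^T=\varepsilon_qP_q$ and $Q_q^T=\varepsilon_qQ_q$ with $\varepsilon_q=\pm1$. With $\I=\{q:\lambda_q>\eta\}$, the structured part of $T$ is
\[
T_1(a,b,c,d)=\sum_{q\in\I}\lambda_q(a^TP_qc)(b^TQ_qd).
\]

\begin{lemma}\label{lem:split}
We have
\begin{equation}\label{eq:few}
\Big\|\sum_{q\in\I}\lambda_qP_qP_q^T\Big\|,\ \Big\|\sum_{q\in\I}\lambda_qQ_qQ_q^T\Big\|\lesssim\eta^2m .
\end{equation}
Every flattening of $T-T_1$ with nonempty row and column sets has norm $\lesssim\eta\sqrt{KN}$.
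\end{lemma}
\begin{proof}
Let $a\in E_1$ be a unit vector, and let $c$ run through an orthonormal basis of $E_1$. Using $|\tilde\Phi_2P|_2\le|\Phi_2P|_2+3|\Pi_1P|_1$, we get
\[
\sum_q\lambda_q^2\|P_q^Ta\|^2=\sigma_1^{-4}\sum_c|\tilde\Phi_2(ac^T)|_2^2
\lesssim\sigma_2^2\|T(a,\cdot,\cdot,\cdot)\|_F^2+\sum_{q\in\I_0}\|P_q^Ta\|^2 .
\]
The last sum equals $2\rho$. By \eqref{eq:flat} and \eqref{eq:sizes}, we obtain $\|\sum_q\lambda_q^2P_qP_q^T\|\lesssim\eta^3m$. The same holds for the $Q_q$. This proves \eqref{eq:few}. It also gives
\[
\|T_1\|_{a|bcd}^2=\sigma_2^{-2}\Big\|\sum_{q\in\I}\lambda_q^2P_qP_q^T\Big\|\lesssim\eta^3mN,
\]
and the analogous bounds with $b$, $c$ or $d$ singled out.

The flattenings $ab|cd$ and $ad|bc$ of $T_1$ have the form $\sum_{q\in\I}\pm\lambda_qP_q\otimes Q_q$. By Cauchy--Schwarz and \eqref{eq:few}, their norms are $\lesssim\eta^2m$. Together with \eqref{eq:flat}, this covers all flattenings of $T-T_1$ except $ac|bd$.

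For that one, note that $T(a,b,c,d)=\sigma_2^{-2}a^T\Phi_1(bd^T)c$. The form $T_1$ is given by the same formula, with $\Phi_1$ replaced by a map that is within $4\eta$ of it for the norms $|\cdot|_s$. Hence $\|T-T_1\|_{ac|bd}\le4\eta/(\sigma_1\sigma_2)$.
\end{proof}

\subsubsection{Concentration}
Let $G_1(u_1)$ and $G_2(u_2)$ be the matrices with columns $\sqrt{\lambda_q}P_qu_1$ and $\sqrt{\lambda_q}Q_qu_2$, for $q\in\I$. Then
\begin{equation}\label{eq:T1}
\begin{aligned}
T_1(a,b,u_1,u_2)&=a^TG_1(u_1)G_2(u_2)^Tb,\\
T_1(a,u_2,u_1,b)&=a^TG_1(u_1)\operatorname{diag}(\varepsilon_q)\,G_2(u_2)^Tb .
\end{aligned}
\end{equation}
Let $M_1(u_1)$ and $M_2(u_2)$ be the matrices of the forms $T(u_1,\cdot,u_1,\cdot)$ and $T(\cdot,u_2,\cdot,u_2)$. Thus $M_s(u_s)=\sigma_s^{-2}\Phi_{3-s}(u_su_s^T)$.

\begin{proposition}\label{prop:conc}
Let $u$ be $\kappa$-admissible. With probability at least $1-n^{-\omega-8}$, all of the following have operator norm $\lesssim\beta\kappa^2$, for $s=1,2$:
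\begin{gather*}
(T-T_1)(\cdot,\cdot,u_1,u_2),\qquad(T-T_1)(\cdot,u_2,u_1,\cdot),\\
M_s(u_s)-\E M_s(u_s),\qquad G_s(u_s)^TG_s(u_s)-\E\,G_s(u_s)^TG_s(u_s).
\end{gather*}
\end{proposition}
\begin{proof}
We may take $\kappa=1$. Let $p=C\omega\log n$. All dimensions are at most $4n^2$, so \eqref{eq:chaos} applies. By Markov's inequality, it suffices to bound each $L^p$ norm by $Cp\eta$. For the first two matrices, use \eqref{eq:mixed} and Lemma~\ref{lem:split}. For $M_s$, use \eqref{eq:pure} and \eqref{eq:flat}.

For $G_1$, put $\tilde P_q=\sqrt{\lambda_q}P_q$ and $F(x,y)_{qq'}=\ip{\tilde P_qx,\tilde P_{q'}y}$. The flattenings $qx|q'y$ and $qy|q'x$ are the forms
\[
\sum_{q,q'}\ip{\tilde P_qx_q,\tilde P_{q'}y_{q'}}\quad\text{and}\quad\sum_{q,q'}\ip{\tilde P_qx_{q'},\tilde P_{q'}y_q}.
\]
Both have norm $\lesssim\eta^2m$, by Cauchy--Schwarz, \eqref{eq:few} and $P_q^TP_q=P_qP_q^T$.

If $P$ is a combination of the $\tilde P_q$ with a unit coefficient vector, then $\|P\|_F^2\le2K$. By \eqref{eq:few}, $\sum_{q'}\|P^T\tilde P_{q'}\|_F^2\lesssim\eta^2mK$. So the other two flattenings have norm $\lesssim\eta\sqrt{KN}$, and \eqref{eq:pure} gives the claim. The case of $G_2$ is symmetric.
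\end{proof}

\subsubsection{The Lower Bound on $\T$}
We realize $U$ and $V$ as the polar factors of the components of $g_1$ and $g_2$. Let $\xi_s$ be twice the componentwise Euclidean projection of $g_s$ onto the operator norm ball of radius $1/2$. Projections onto convex sets are $1$-Lipschitz, so $\xi=(\xi_1,\xi_2)$ is $2$-admissible.

We have $\xi=(U,V)$ whenever all singular values of all components of $g$ are at least $1/2$. By the standard bound for tall Gaussian matrices \cite{Vershynin} and \eqref{eq:sizes}, this fails with probability at most $4re^{-m/C}\le n^{-\omega-8}$. Unitary invariance then gives
\begin{equation}\label{eq:cov}
\E\xi_s\xi_s^T=\vartheta_s\sigma_s^2\Id,\qquad1-\eta\le\vartheta_s\le1 .
\end{equation}

Call an event \emph{symmetric} if it is invariant under the four maps $g\mapsto(\pm g_1,\pm g_2)$. Any event can be made symmetric by intersecting its four images, at the cost of a factor $4$ in the failure probability. So there is a symmetric event $\Omega_0$, with $\mathbb P(\Omega_0^c)\lesssim n^{-\omega-8}$, on which $\xi=(U,V)$ and the bounds of Proposition~\ref{prop:conc} hold for $\xi$. On $\Omega_0$, by \eqref{eq:cov},
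\begin{equation}\label{eq:good}
\|M_s(\xi_s)-\Id\|\lesssim\beta,\qquad\|G_s(\xi_s)^TG_s(\xi_s)-\operatorname{diag}(\lambda_q)\|\lesssim\beta .
\end{equation}
For $u,\delta\in E_1\times E_2$ define
\[
J_u\delta=\A(\delta_1u_2^*+u_1\delta_2^*).
\]
Then $J_u\delta=J_\delta u$ and $J_u^Tz=(A(z)u_2,A(z)^Tu_1)$. Also $\|J_u\|^2\le\|M_1(u_1)\|+\|M_2(u_2)\|$.

\begin{proposition}\label{prop:iso}
On $\Omega_0$ we have $\|J_\xi\|\le2$ and $\|T(\cdot,\cdot,U,V)\|\le2$. If $U^*a=0$, then
\begin{equation}\label{eq:gapused}
|T(a,b,U,V)|,\ |T(a,V,U,b)|\le(1-\tfrac34\gamma)\|a\|\|b\| .
\end{equation}
If $U^*\delta_1=0$, then $\|J_\xi\delta\|^2\ge\frac\gamma2\|\delta\|^2$. Equivalently, $\|\A(Z)\|^2\ge\frac\gamma2\|Z\|_F^2$ on $\T$.
\end{proposition}
\begin{proof}
The first two bounds follow from \eqref{eq:T1}, \eqref{eq:good} and Proposition~\ref{prop:conc}.

If $U^*a=0$, then $a$ is orthogonal to the columns of $G_1(U)$ with index in $\I_0$. By \eqref{eq:good}, the remaining columns of $G_s(\xi_s)$ form a matrix of squared norm at most $1-\gamma+C\beta$. Now \eqref{eq:T1} and Proposition~\ref{prop:conc} give \eqref{eq:gapused}. Consequently, if $U^*\delta_1=0$,
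\[
\|J_\xi\delta\|^2=\delta_1^TM_2(V)\delta_1+\delta_2^TM_1(U)\delta_2+2T(\delta_1,V,U,\delta_2)\ge(\tfrac34\gamma-C\beta)\|\delta\|^2 .
\]
Finally, $\delta\mapsto\delta_1V^*+U\delta_2^*$ is an isometry from $\{\delta:U^*\delta_1=0\}$ onto $\T$.
\end{proof}

\subsection{Constructing the Dual Certificate}\label{sec:cert}
On $\Omega_0$ there is a unique $W\in\T$ with $\mathcal P_\T\A^*\A W=UV^*$. Write it uniquely as
\[
W=UV^*+v_1V^*+Uv_2^*,\qquad U^*v_1=0,
\]
and put $z=\A W$. Then
\begin{equation}\label{eq:cert}
z=\tfrac12J_\xi\xi+J_\xi v,\qquad J_\xi^Tz=\xi .
\end{equation}
By uniqueness, $v_s$ is odd in $g_s$ and even in the other variable. We measure the correction $v$ by
\[
\nu=\|A(J_\xi v)\|+\|J_v\|+\|G_1(v_1)\| .
\]

\subsubsection{A Small Correction Is Lipschitz}
\begin{lemma}\label{lem:lip}
If $\nu\le t$ on a set $\Omega\subset\Omega_0$, then $g\mapsto v$ is Lipschitz on $\Omega$ with constant $\lesssim(1+t)/\gamma$.
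\end{lemma}
\begin{proof}
Let $g,g'\in\Omega$. Mark the values at $g'$ with primes, and put $\Delta=\xi-\xi'$. Then $\|\Delta\|\le2\|g-g'\|$. Subtracting the identities \eqref{eq:cert} gives
\[
z-z'=J_\xi(v-v')+\tfrac12J_{\xi+\xi'}\Delta+J_{v'}\Delta,\qquad J_\xi^T(z-z')=\Delta-J_\Delta^Tz' .
\]
We have $\|J_\Delta^Tz'\|\le\|A(z')\|\|\Delta\|\le(2+t)\|\Delta\|$. Therefore
\[
\|J_\xi^TJ_\xi(v-v')\|\lesssim(1+t)\|\Delta\| .
\]
Next let $\alpha=U^*(v_1-v_1')=(U'-U)^*v_1'$. The columns of $G_1(v_1')$ with index in $\I_0$ represent the map $\tilde\alpha\mapsto v_1'\tilde\alpha$. So each component of $v_1'$ has operator norm at most $t$, and $\|\alpha\|_F\le t\|\Delta\|$.

The vector $w=(U\alpha,-V\alpha^*)$ satisfies $J_\xi w=0$, and $\delta=v-v'-w$ satisfies $U^*\delta_1=0$. By Proposition~\ref{prop:iso},
\[
\tfrac\gamma2\|\delta\|^2\le\ip{\delta,J_\xi^TJ_\xi(v-v')}\lesssim(1+t)\|\delta\|\|\Delta\| .
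\]
Since $\|w\|\le\sqrt2\,t\|\Delta\|$, the claim follows.
\end{proof}

\subsubsection{A Lipschitz Correction Is Small}
We first show that the cubic terms in \eqref{eq:cert} can be replaced by linear ones.

\begin{lemma}\label{lem:lin}
Let $\theta\in E_1$ be a fixed unit vector. Let $c$ be the first component, and $b,d$ the second components, of $1$-admissible maps. Then
\[
R=T(\theta,b,c,d)-\theta^T\Phi_1(\sigma_2^{-2}\E\,bd^T)\,c
\]
satisfies $\|R\|_{L^2}\lesssim\sigma_1\eta$. The same holds with the roles of $E_1$ and $E_2$ exchanged.
\end{lemma}
\begin{proof}
The variable $R$ is odd in $g_1$, so $\|R\|_{L^2}\le\sigma_1\|\nabla_{g_1}R\|_{L^2}$. By the chain rule,
\[
\|\nabla_{g_1}R\|\le\|T(\theta,\cdot,c,d)\|+\|T(\theta,b,c,\cdot)\|+\|T(\theta,b,\cdot,d)-\E\,T(\theta,b,\cdot,d)\| .
\]
Apply Lemma~\ref{lem:dec} with $p=2$ and the Euclidean norm. By \eqref{eq:flat}, each term has $L^2$ norm $\lesssim\sigma_2(\sigma_1+\sigma_2)\sqrt{\eta^3mN}\lesssim\eta$.
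\end{proof}

\begin{lemma}\label{lem:small}
Let $\Omega\subset\Omega_0$ be symmetric with $\mathbb P(\Omega^c)\le n^{-4}$. Suppose that $v$ is $\kappa$-Lipschitz on $\Omega$, where $\kappa\ge1$. Then $\nu\lesssim\sqrt\beta\,\kappa$ on a symmetric event $\Omega'\subset\Omega$ with $\mathbb P(\Omega\setminus\Omega')\lesssim n^{-\omega-8}$.
\end{lemma}
\begin{proof}
Extend $v$ from $\Omega$ by Kirszbraun's theorem, and then average over the four sign changes to restore its parity. The result is $\kappa$-admissible and agrees with $v$ on $\Omega$. In this proof, $v$ denotes this extension. Put
\[
S_s=\sigma_s^{-2}\E\,v_s\xi_s^T\in\mathcal L_s,\qquad\text{so that}\quad\|S_s\|\le[v_s][\xi_s]\le\kappa .
\]

\textbf{Step 1: Linearization.} Let $\theta\in E_1$ be a unit vector. On $\Omega$, \eqref{eq:cert} gives
\[
T(\theta,\xi_2,\xi_1,\xi_2)+T(\theta,\xi_2,v_1,\xi_2)+T(\theta,\xi_2,\xi_1,v_2)=\theta^T\xi_1 .
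\]
Define
\[
\varphi=\vartheta_2\Phi_1(\Id)(\xi_1+v_1)+\Phi_1(S_2^T)\xi_1-\xi_1 .
\]
Lemma~\ref{lem:lin}, applied to each of the three terms, shows that $\|\theta^T\varphi\,1_\Omega\|_{L^2}\lesssim\sigma_1\eta\kappa$. By \eqref{eq:dom}, $\|\theta^T\varphi\|_{L^4}\lesssim\sigma_1\kappa$. H\"older's inequality then gives $\|\theta^T\varphi\,1_{\Omega^c}\|_{L^2}\lesssim\sigma_1\kappa/n$. Hence $[\varphi]\lesssim\eta\kappa$. Using Lemma~\ref{lem:real}, and repeating the argument in $E_2$, we obtain
\begin{equation}\label{eq:linear}
[v_1+\tilde\Phi_1(S_2^T)\xi_1]\lesssim\eta\kappa,\qquad[v_2+\tilde\Phi_2(S_1^T)\xi_2]\lesssim\eta\kappa .
\end{equation}
Multiplying by $\xi_s^T$ and taking expectations gives
\begin{equation}\label{eq:S}
\|S_1+\tilde\Phi_1(S_2^T)\|\lesssim\eta\kappa,\qquad\|S_2^T+\tilde\Phi_2(S_1)\|\lesssim\eta\kappa .
\end{equation}

\textbf{Step 2: The covariance of $v$.} Put $\Xi=\tilde\Phi_1\tilde\Phi_2$ and $k_0=\lceil2\gamma^{-1}\log n\rceil$. By \eqref{eq:S}, $\|S_1-\Xi S_1\|\lesssim\eta\kappa$. For $k\le k_0$, the map $\Xi^k$ increases operator norms by a factor of at most $(1+4\eta)^{2k_0}\le2$. Telescoping gives
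\[
\|S_1-\Xi^{k_0}S_1\|\lesssim k_0\eta\kappa\lesssim\beta\kappa/\gamma .
\]
Now $\Xi^{k_0}S_1=\Pi_1S_1+(\Phi_1^\circ\Phi_2^\circ)^{k_0}S_1$. The second term has Frobenius norm at most $(1-\gamma)^{2k_0}\sqrt{2n}\,\kappa\le\eta\kappa$.

For the first term, let $\alpha\in\mathcal K_1$ have $|\alpha|_1=1$. Then $\ip{\alpha,S_1}_1=\E\ip{\xi_1\alpha,v_1}$. The integrand vanishes on $\Omega$, since $U^*v_1=0$ there, and it is at most $\|v_1\|$ in absolute value everywhere. Thus
\[
\|\Pi_1S_1\|\le|\Pi_1S_1|_1\le\|v_1\|_{L^2}\,\mathbb P(\Omega^c)^{1/2}\le\kappa\sqrt n\,n^{-2}\le\eta\kappa .
\]
We conclude that $\|S_1\|\lesssim\beta\kappa/\gamma$. By \eqref{eq:S}, the same bound holds for $S_2$. Since $\sqrt\beta\le\gamma$, \eqref{eq:linear} now yields $[v_s]\lesssim\sqrt\beta\,\kappa$ for $s=1,2$.

\textbf{Step 3: Concentration.} From the definitions,
\[
\|\E\,G_s(v_s)^TG_s(v_s)\|\le[v_s]^2,\qquad\|\E M_s(v_s)\|\le2[v_s]^2 .
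\]
Let $\Omega'\subset\Omega$ be a symmetric event on which the bounds of Proposition~\ref{prop:conc} hold for the three admissible maps $v$, $(v_1/\kappa,\xi_2)$ and $(\xi_1,v_2/\kappa)$. On $\Omega'$ we have $\|G_s(v_s)\|\lesssim\sqrt\beta\,\kappa$ and $\|J_v\|\lesssim\sqrt\beta\,\kappa$.

Finally, $A(J_\xi v)$ is the matrix of $T(\cdot,\cdot,v_1,\xi_2)+T(\cdot,\cdot,\xi_1,v_2)$. By \eqref{eq:T1} and \eqref{eq:good},
\[
\|A(J_\xi v)\|\lesssim\|G_1(v_1)\|+\|G_2(v_2)\|+\beta\kappa\lesssim\sqrt\beta\,\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
On $\Omega_0$, Proposition~\ref{prop:iso} gives $\|v\|\lesssim\sqrt{r\rho}/\gamma$. Since $\|\A\|^2\le n$ and $\|G_1(v_1)\|\le\sqrt{2K}\|v_1\|$, we have the crude bound $\nu\lesssim\sqrt n\,\|v\|\lesssim n^2$.

Suppose that $\nu\le t$ on a symmetric event $\Omega\subset\Omega_0$ with $\mathbb P(\Omega^c)\le n^{-4}$. Apply Lemma~\ref{lem:lip} and then Lemma~\ref{lem:small}. After removing an event of probability $\lesssim n^{-\omega-8}$, we obtain
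\[
\nu\le C\sqrt\beta\,\frac{1+t}{\gamma}\le\frac{\gamma}{16}(1+t),
\]
because $\sqrt\beta=\sqrt{c_0}\,\gamma^2$. Starting from $\Omega_0$, we repeat this step $\mathcal O(\log n)$ times and arrive at $\nu\le\gamma/4$. The total probability removed is at most $Cn^{-\omega-8}\log n\le n^{-\omega-3}$, so the hypothesis of each step is met.

On the final event, put $Y=\A^*z$. Then $\mathcal P_\T Y=UV^*$. For unit vectors $a\in E_1$ and $b\in E_2$ with $U^*a=0$, \eqref{eq:gapused} and \eqref{eq:cert} give
\[
|a^TA(z)b|\le|T(a,b,U,V)|+\nu\le1-\gamma/2 .
\]
Hence $\|(\Id-U_iU_i^*)Y_i(\Id-V_iV_i^*)\|\le1-\gamma/2$ for all $i$. Moreover,
\[
\|z\|\le(\tfrac12\|J_\xi\|+\|J_v\|)\|\xi\|\lesssim\sqrt{r\rho}.
\]
Proposition~\ref{prop:iso} and Lemma~\ref{lem:suff} complete the proof.\qed

\section{Outlook}
Theorem~\ref{thm:main} moves the randomness from the measurements to the signal. It therefore does not contain the theorem of \cite{JKS}, which holds for every fixed incoherent channel and allows users of different and very small dimensions. It would be interesting to obtain a deterministic criterion for fixed channels and random messages, and in particular for messages from a finite alphabet.

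We have not optimized the dependence on the gap, which enters the sampling rate as $\gamma^{-12}$. Another open question is whether fast nonconvex methods succeed under the same hypotheses. Their iterates are also functions of the signal, so the argument of Section~\ref{sec:cert} may be of use there.

\begin{thebibliography}{99}
\bibitem{ARR} A.~Ahmed, B.~Recht, J.~Romberg. Blind deconvolution using convex programming. \emph{IEEE Trans. Inform. Theory} 60 (2014).
\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo, R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).
\bibitem{BLNH} A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, R.~van Handel. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468.
\bibitem{BJ} S.~Bhojanapalli, P.~Jain. Universal matrix completion. arXiv:1402.2324.
\bibitem{BV} S.~P. Burnwal, M.~Vidyasagar. Deterministic completion of rectangular matrices using asymmetric Ramanujan graphs: exact and stable recovery. arXiv:1908.00963.
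\bibitem{CP} E.~J. Cand\`es, Y.~Plan. Near-ideal model selection by $\ell_1$ minimization. \emph{Ann. Statist.} 37 (2009).
\bibitem{CR} E.~J. Cand\`es, B.~Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} 9 (2009).
\bibitem{DS} J.~Dong, Y.~Shi. Nonconvex demixing from bilinear measurements. arXiv:1809.06796.
\bibitem{FK} A.~Frieze, R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19 (1999).
\bibitem{Gross} D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{HP} U.~Haagerup, G.~Pisier. Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} 71 (1993).
\bibitem{HA} H.~Hameed, A.~Ahmed. Blind deconvolution demixing using modulated inputs. arXiv:2602.13481.
\bibitem{Hastings} M.~B. Hastings. Random unitaries give quantum expanders. \emph{Phys. Rev. A} 76 (2007).
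\bibitem{JKS} P.~Jung, F.~Krahmer, D.~St\"oger. Blind demixing and deconvolution at near-optimal rate. arXiv:1704.04178.
\bibitem{Kirszbraun} M.~D. Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.} 22 (1934).
\bibitem{KS} F.~Krahmer, D.~St\"oger. On the convex geometry of blind deconvolution and matrix completion. \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{KLR} T.~C. Kwok, L.~C. Lau, A.~Ramachandran. Spectral analysis of matrix scaling and operator scaling. \emph{SIAM J. Comput.} 50 (2021).
\bibitem{LMSH} H.~Lee, R.~Mazumder, Q.~Song, J.~Honorio. Matrix completion from general deterministic sampling patterns. arXiv:2306.02283.
\bibitem{LLSW} X.~Li, S.~Ling, T.~Strohmer, K.~Wei. Rapid, robust, and reliable blind deconvolution via nonconvex optimization. arXiv:1606.04933.
\bibitem{LS17} S.~Ling, T.~Strohmer. Blind deconvolution meets blind demixing: algorithms and performance bounds. \emph{IEEE Trans. Inform. Theory} 63 (2017).
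\bibitem{LS19} S.~Ling, T.~Strohmer. Regularized gradient descent: a nonconvex recipe for fast joint blind deconvolution and demixing. arXiv:1703.08642.
\bibitem{PE} S.~Pinilla, K.~Egiazarian. Blind deconvolution via invex optimization. arXiv:2612.49735.
\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Tropp08} J.~A. Tropp. On the conditioning of random subdictionaries. \emph{Appl. Comput. Harmon. Anal.} 25 (2008).
\bibitem{Tropp15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8 (2015).
\bibitem{Vershynin} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge Univ. Press, 2012.
\end{thebibliography}

\appendix
\section{Proof of Theorem \ref{thm:converse}}\label{app:converse}
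Write $\gamma=\gap(\A)$. Choose $i,k$ and matrices $P,Q$, trace-free if $i=k$, with
\[
\|P\|_F^2=K,\qquad\|Q\|_F^2=N,\qquad\ip{\Phi_{ik}(Q),P}_F=(1-\gamma)KN .
\]
Let $u$ be the first column of $U_k$ and $w$ the first column of $V_i$. Let $Z$ have the component $Puw^*$ at position $i$ and $-uw^*Q$ at position $k$, the two being added if $i=k$. All other components are zero. Then $Z\in\T$, and
\[
\overline{\A(Z)[\ell]}=u^*(P^*A_{i,\ell}-A_{k,\ell}Q^*)w .
\]
Since $u$ and $w$ are independent, \eqref{eq:R1} gives
\[
\E\|\A(Z)\|^2=\frac1{KN}\sum_\ell\|P^*A_{i,\ell}-A_{k,\ell}Q^*\|_F^2\le2(\gamma+\eta).
\]
Put $\chi=\|Pu\|^2$ if $i\ne k$, and $\chi=\|Pu\|^2-|u^*Pu|^2$ if $i=k$. Then $0\le\chi\le\|Z\|_F^2$. The identity $\E|u^*Bu|^2=(|\Tr B|^2+\|B\|_F^2)/(K^2+K)$ gives
\[
\E\chi\ge\frac K{K+1}\ge\frac23,\qquad\E\chi^2\le\E\|Pu\|^4\le2 .
\]
If $\Omega$ is the event in the definition of $s$-stability, then
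\[
2(\gamma+\eta)\ge s^2\,\E(\chi1_\Omega)\ge s^2\big(\tfrac23-\sqrt{0.2}\big)\ge s^2/5 .
\]
This is the claim.\qed

\section{Proof of Theorem \ref{thm:uncoded}}
Write $\mathcal S_i=\{t_{i,1},\dots,t_{i,N}\}$. Then $A_{i,\ell}[a,b]$ is $1$ if $\ell=a+t_{i,b}$ in $\mathbb Z_L$, and $0$ otherwise, where $0\le a<K$. Condition \eqref{eq:R1} holds with no error. The matrix $\A\A^*$ is diagonal with entries at most $\Lambda$.

The map $\Psi_{ik}$ links the row $(a,b')$ to the column $(b,a')$ exactly when $a-t_{k,b'}=a'-t_{i,b}$. It is thus a direct sum of all-ones blocks with at most $\Lambda$ rows and columns, and $\|\Psi_{ik}\|\le\Lambda$.

The map $\Phi_{ik}$ is a direct sum of all-ones blocks indexed by $d=a-a'=t_{k,b'}-t_{i,b}$. Such a block has at most $K$ rows and has $|(\mathcal S_i+d)\cap\mathcal S_k|$ columns. The block with $i=k$ and $d=0$ is $Q\mapsto\Tr(Q)\Id$, which does not contribute to $\Phi_{ii}^\circ$. Hence $\gap(\A)\ge1-1/\sqrt2\ge1/4$.

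Let $\eta=c_04^{-4}/(\omega\log n)$, and choose $c$ so that the hypothesis reads $\Lambda\le\eta^3m$. Theorem~\ref{thm:main} then gives the first assertion.

For the explicit sets, assume $\eta^3m\ge2$. Put $D=\lceil2K/(\eta^3m)\rceil\ge12$, and let $L\ge2DrN+K$. This lower bound is $\lesssim\eta^{-3}r(K+N)$. For $0\le j<rN$, assign the slot $\lfloor f(j)\rfloor$ to the device $i\equiv j\pmod r$, where
\[
f(j)=D\Big(j+\frac{j^2}{rN}\Big).
\]
The slots are at least $D$ apart, and shifts by less than $K$ do not wrap around. So we may take $\Lambda=K/D+1\le\eta^3m$, and the sets $\mathcal S_i$ are disjoint.

It remains to bound the overlaps, and by symmetry we may assume $1\le d<K$. Suppose that $\lfloor f(j+l)\rfloor-\lfloor f(j)\rfloor=d$. Since
\[
f(j+l)-f(j)=Dl\Big(1+\frac{2j+l}{rN}\Big),
\]
we have $d/(3D)\le l\le d/D$. For fixed $l$, the index $j$ is confined to an interval of length $rN/(Dl)$. This interval contains at most $N/(Dl)+1\le3N/d+1$ indices $j\equiv i\pmod r$. Summing over the at most $d/D$ values of $l$ gives
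\[
|(\mathcal S_i+d)\cap\mathcal S_k|\le\frac{3N+K}{D}\le\frac N2 ,
\]
as required.\qed

\section{Proof of Corollary \ref{cor:ltv}}\label{app:ltv}
Let $c_{i,b}$ be the columns of $C_i$, and put $p=C\omega\log L$. The bounds below are proved in $L^p$. By Markov's inequality and a union bound, they hold together with probability at least $1-L^{-\omega}$.

The columns of $\A$ are the vectors $H_{i,a}c_{i,b}$. We have $\E\A^*\A=\Id$ and $\E\A\A^*=(rKN/L)\Id$. So \eqref{eq:nck} gives
\[
\|\A\|^2\lesssim p\,(1+rKN/L).
\]

Fix $i,k$ and put $\Gamma[a,b,a',b']=c_{i,b}^*H_{i,a}^*H_{k,a'}c_{k,b'}$. Its mean is $\delta_{ik}\delta_{aa'}\delta_{bb'}$. The maps $\Phi_{ik}$ and $\Psi_{ik}$ are its flattenings $aa'|bb'$ and $ab'|ba'$. The mean contributes zero to $\Phi^\circ_{ik}$, and a map of norm at most one to $\Psi_{ik}$.

By \eqref{eq:pisier}, a centered quadratic function of Gaussian variables is bounded in $L^p$ by a constant times its decoupled version. After separating real and imaginary parts of the variables, we can therefore apply \eqref{eq:chaos} to $\Gamma-\E\Gamma$. Index the two Gaussian variables by $(\tilde b,t)$ and $(\tilde b',t')$. The coefficient tensor is then
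\[
L^{-1}\delta_{b\tilde b}\,\delta_{b'\tilde b'}\,\Theta[a,t,a',t'],\qquad\Theta[a,t,a',t']=(H_{i,a}^*H_{k,a'})[t,t'] .
\]
In a flattening, each Kronecker delta contributes the factor $\sqrt N$ if its two indices are on the same side, and $1$ otherwise. By unitarity, $\|\Theta\|_F=K\sqrt L$, and every flattening of $\Theta$ that separates $t$ from $t'$ has norm at most $K$. By orthogonality, the flattenings $aa'|tt'$, $a|a'tt'$ and $a'|att'$ have norm at most $\sqrt{KL}$. Hence
\[
\|\Phi_{ik}^\circ\|\lesssim\frac pL\big(K\sqrt L+N\sqrt{KL}+K\sqrt N\big),\qquad
\|\Psi_{ik}\|\lesssim1+\frac pL\big(KN+\sqrt{KNL}\big).
\]

The first matrix in \eqref{eq:R1} has coefficient tensor $(NL)^{-1}\delta_{\tilde b\tilde b'}\Theta$, so its norm is $\lesssim p\sqrt{K/L}$. The second is the transpose of $C_i^*C_i-\Id$, whose norm is $\lesssim p\sqrt{N/L}$ by the same argument.

Under the assumptions on $m$ and $L$, these bounds show that $\gap(\A)\ge1/2$ and that $\A$ is $\eta$-regular for $\eta=c_0/(16\,\omega\log n)$.\qed

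\end{document}
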